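\documentclass[11pt,letterpaper]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\newtheorem{crl}[prp]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[prp]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[prp]{Remark}

\def\lra{\longrightarrow}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Gr{\widetilde{Gr}_2(TX)}
\def\supp{\textnormal{supp}}
\def\area{\textnormal{area}}
\def\vol{\textnormal{vol}}
\def\d{\textnormal{d}}

\title{Taming Symplectic Forms from Area Bounds: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cattalani proved, as Gromov had speculated, that a cohomology class of a closed almost complex manifold contains a taming symplectic form exactly when it bounds the area of coarsely holomorphic curves. We give a short proof which uses no geometric measure theory. The Hahn-Banach Theorem turns the area bound into a function on line segments. An average of this function is a smooth 1-form, whose differential corrects a given representative of the class to a taming one.
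\end{abstract}

\tableofcontents

\section{Introduction}\label{intro_sec}

The compactness theory of pseudoholomorphic curves \cite{Gr} starts from an estimate: in the presence of a taming symplectic form, the homology class of a curve controls its area. The estimate survives for surfaces whose tangent planes are only nearly complex on average. Can the symplectic form be recovered from it? Gromov suggested that it can \cite[Section IV, p143]{GrSp}, and Cattalani proved this in \cite{Cat} using the theory of currents. The purpose of this paper is to give an elementary proof.\\

Let $(X,J)$ be a closed almost complex manifold with an arbitrary Riemannian metric $g$, and let $\Gr$ denote its bundle of oriented tangent 2-planes. A \textit{complex line} is a $J$-invariant plane, oriented by $J$. Let $D:\Gr\lra[0,\infty)$ be any continuous function whose zero set is the set of complex lines. By a \textit{surface in $X$} we mean a nonempty, closed, oriented, smoothly embedded surface.

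\begin{dfn}[{\cite[Definition 1.1]{Cat}}]
For $\varepsilon>0$, a \textit{coarsely $\varepsilon$-holomorphic curve} is a surface $S$ in $X$ with
$$\int_S D(TS)\,\vol<\varepsilon\,\area(S).$$
\end{dfn}

\begin{thm}[{\cite[Theorem 1]{Cat}}]\label{main_thm}
For a closed almost complex manifold $(X,J)$ and a class $h\in H^2(X,\R)$, the following are equivalent.
\begin{enumerate}
\item[(a)] The class $h$ is represented by a symplectic form which tames $J$.
\item[(b)] For some $\varepsilon>0$ and $C>0$, all coarsely $\varepsilon$-holomorphic curves $S$ in $X$ satisfy
\begin{equation}\label{area_eqn}
\area(S)\leq C\langle h,[S]\rangle.
\end{equation}
\end{enumerate}
\end{thm}

The proof in \cite{Cat} is by contradiction. If (b) holds and (a) fails, Sullivan's separation argument \cite{Sul} produces a complex cycle annihilated by $h$. This current is then approximated by weighted surfaces, with convergence of mass. The approximation relies on Federer's polyhedral approximation theorem \cite[4.2.24]{GMT}, the Federer-Fleming Deformation Theorem, the comparison of the flat and weak topologies, and the Nash Embedding Theorem.

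We use none of these results. We apply the Hahn-Banach Theorem to finite sums of segments instead of to differential forms, so it yields a cochain instead of a current, and a cochain can be smoothed by averaging. The outcome is Proposition~\ref{key_prp}: a function on $\Gr$ with nonnegative integral over every surface is, up to an arbitrarily small error, bounded below by an exact form. Theorem~\ref{main_thm} follows by applying this to $\eta+KD-1/C$, where $\eta$ represents $h$ and $K$ is large. Apart from basic real analysis and tubular neighborhoods, the only results we quote are the Hahn-Banach Theorem and general position for maps of surfaces.

\begin{rmk}
The duality expressed by Proposition~\ref{key_prp} has many precedents. Its analogue for loops is the description of Ma\~n\'e's critical value by subsolutions \cite{CIPP}. For real chains in place of embedded surfaces, closely related results are due to Federer \cite{Fed}, to Burago and Ivanov \cite{BI} for translation-invariant integrands, and to R\'ios-Zertuche \cite{RZ1,RZ2} in terms of holonomic measures. Primitives are obtained from the Hahn-Banach Theorem in \cite{Sik}, for example. Lemmas~\ref{continuity_lmm} and~\ref{form_lmm} below amount to a smoothed version, in degree one, of Wolfe's theorem that flat cochains are forms \cite[Chapter IX, Theorem 7C]{Wh}. The passage from weighted triangles to embedded surfaces, in Lemmas~\ref{embed_lmm} and~\ref{cycle_lmm}, is classical and is the part of the argument shared with \cite[Section 4]{Cat}. All of these lemmas are proved here. Our contribution is the reduction of Theorem~\ref{main_thm} to Proposition~\ref{key_prp} and the short proof of the latter.
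\end{rmk}

Section~\ref{prelim_sec} fixes notation and treats general position. Section~\ref{main_sec} states Proposition~\ref{key_prp} and deduces Theorem~\ref{main_thm} from it. The proposition is proved in Section~\ref{primitive_sec}, which completes the proof of the theorem. Section~\ref{cycles_sec} is a supplement, showing that the proposition also recovers Cattalani's approximation theorem for complex cycles.

\section{Preliminaries}\label{prelim_sec}

In this section, we set up the integration of functions on $\Gr$ over maps of surfaces. Let $(X,g)$ be a closed Riemannian manifold. Embed $X$ smoothly in some $\R^N$; the embedding need not be isometric. Let $V\subset U$ be the open neighborhoods of $X$ of radii $R$ and $2R$, where $R>0$ is so small that a neighborhood of $\overline U$ admits a smooth retraction $\pi$ onto $X$.\\

We identify an oriented plane with the bivector $v\wedge w$, where $(v,w)$ is a positive $g$-orthonormal basis of it. In this way, every 2-form is a function on $\Gr$. A continuous function $F$ on $\Gr$ extends continuously to all simple bivectors by $F(t\xi)=tF(\xi)$ for $t\geq0$. For a Lipschitz map $f$ from a compact oriented surface $\Sigma$ to $X$, put
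$$\int_f F:=\int_\Sigma F(\partial_sf\wedge\partial_tf)\,\d s\,\d t.$$
By homogeneity, this does not depend on the choice of oriented local coordinates $(s,t)$. If $f$ is the inclusion of a surface $S$, it equals $\int_SF(TS)\,\vol$, and we write $\int_SF$. Thus, $\int_S1=\area(S)$, and the notation has its usual meaning when $F$ is a 2-form.

We use Whitney's general position theorem in the following form \cite[Sections II.5 and III.3]{GG}. If $\dim X\geq4$, every smooth map from a closed surface to $X$ is a $C^1$-limit of immersions which are injective except for finitely many transverse double points. If $\dim X>4$, these immersions are embeddings.

\begin{lmm}\label{embed_lmm}
Suppose $\dim X\geq4$. Let $F:\Gr\lra\R^m$ be continuous and $f$ be a Lipschitz map from a nonempty closed oriented surface $\Sigma$ to $X$. Then $\int_fF$ is a limit of integrals $\int_SF$ over surfaces $S$ in $X$.
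\end{lmm}

\begin{proof}
Mollify $f$ in charts of $\Sigma$, patch with a partition of unity, and compose with $\pi$. This gives smooth maps $\Sigma\lra X$ which converge uniformly to $f$ and whose differentials are uniformly bounded and converge almost everywhere to $\d f$. By dominated convergence, we may assume that $f$ is smooth. Since $\int_fF$ is $C^1$-continuous in $f$, we may further assume that $f$ is an immersion as above.

It remains to remove the double points when $\dim X=4$. Near each one, choose coordinates $(z,w)\in\C^2$ in which the two sheets are the coordinate axes with their complex orientations. Let $\chi$ be a smooth cutoff function, supported in the unit ball and equal to 1 near the origin. For small $\tau>0$, zero is a regular value of $zw-\tau\chi$, because $zw$ is a submersion away from the origin. Fix such a $\tau$. Then $Z:=\{zw=\tau\chi\}$ is smooth, embedded, and oriented, and it agrees with the oriented axes outside the unit ball. Replacing the axes by $\lambda Z$, for small $\lambda>0$, removes the double point and changes the integral by $O(\lambda^2)$.
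\end{proof}

\section{Proof of the Main Result}\label{main_sec}

In this section, we deduce Theorem~\ref{main_thm} from the following statement, which does not involve $J$. Its proof is the subject of Section~\ref{primitive_sec}.

\begin{prp}\label{key_prp}
Let $(X,g)$ be a closed Riemannian manifold with $\dim X\geq4$. Suppose $F:\Gr\lra\R$ is continuous and $\int_SF\geq0$ for every surface $S$ in $X$. Then, for every $\delta>0$, there is a smooth 1-form $\beta$ on $X$ such that $\d\beta\leq F+\delta$ on $\Gr$.
\end{prp}

\begin{proof}[{\bf{\emph{Proof of Theorem \ref{main_thm}}}}]
Suppose $\omega\in h$ tames $J$, that is, $\omega>0$ on complex lines. By compactness, there is an $a>0$ with $a\omega>1$ on complex lines. The function $D$ has a positive minimum on the compact set $\{a\omega\leq1\}$, so there is a $K>0$ with
\begin{equation}\label{positive_eqn}
1\leq a\omega+KD\qquad\textnormal{on }\Gr.
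\end{equation}
Integrating over $S$ gives (b) with $\varepsilon=1/(2K)$ and $C=2a$.

Conversely, assume (b). If $\dim X=2$, each component of $X$, oriented by $J$, is a coarsely $\varepsilon$-holomorphic curve. So $h$ is positive on each component and is represented by a positive area form. Now let $\dim X\geq4$. Choose a closed form $\eta\in h$ and put
$$F:=\eta+KD-\frac1C,\qquad\textnormal{where}\quad K:=\frac1\varepsilon\Big(\max|\eta|+\frac1C\Big).$$
If a surface $S$ is coarsely $\varepsilon$-holomorphic, then $\int_SF\geq0$ by (\ref{area_eqn}). If it is not, then $\int_SD\geq\varepsilon\,\area(S)$, and $\int_SF\geq0$ by the choice of $K$. Proposition~\ref{key_prp} with $\delta=1/(2C)$ thus provides a 1-form $\beta$ such that
$$\eta-\d\beta\geq\frac1{2C}-KD.$$
The closed form $\eta-\d\beta\in h$ is therefore positive on complex lines. In particular, it is nondegenerate, so it is a symplectic form taming $J$.
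\end{proof}

\begin{rmk}
Since $\int_SF$ is additive over the components of $S$, it suffices to assume (\ref{area_eqn}) for connected curves.
\end{rmk}

\section{Construction of the Primitive}\label{primitive_sec}

In this section, we prove Proposition~\ref{key_prp}; its hypotheses are in force throughout. Lemma~\ref{cycle_lmm} transfers the hypothesis on $F$ to cycles made of triangles, and Lemma~\ref{HB_lmm} converts it into a function $b$ on segments. Lemma~\ref{continuity_lmm} makes $b$ continuous, and Lemma~\ref{form_lmm} shows that an average of its translates is a smooth 1-form.\\

For $x\in\overline U$ and a simple bivector $\xi$ of $\R^N$, put $L(x,\xi):=F(\d_x\pi(\xi))$. The function $L$ is continuous, and $L(x,\xi)=F(\xi)$ if $\xi$ is tangent to $X$ at $x$.

A \textit{triangle} is an ordered triple $\sigma=(x,y,z)$ of points, possibly collinear or repeated, whose convex hull lies in $U$. We also regard $\sigma$ as an affine map from the standard 2-simplex to $U$. Let $|\sigma|$ be its Euclidean area and
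$$A(\sigma):=\int_{\pi\circ\sigma}F=\int_{\substack{s,t\geq0\\ s+t\leq1}}L\big(x+s(y-x)+t(z-x),(y-x)\wedge(z-x)\big)\,\d s\,\d t.$$
By compactness and homogeneity, there is a constant $M$ with $|A(\sigma)|\leq M|\sigma|$ for all $\sigma$. Let $E$ be the real vector space generated by symbols $[x,y]$, for $x,y\in U$, subject only to the relations $[y,x]=-[x,y]$. Define
$$\partial(x,y,z):=[x,y]+[y,z]+[z,x]\in E.$$
Exchanging two vertices of $\sigma$ changes the sign of $\partial\sigma$.

\begin{lmm}\label{cycle_lmm}
If $\sigma_1,\dots,\sigma_k$ are triangles, $a_i\geq0$, and $\sum a_i\partial\sigma_i=0$, then $\sum a_iA(\sigma_i)\geq0$.
\end{lmm}

\begin{proof}
Discard the terms in which $a_i=0$ or $\sigma_i$ has a repeated vertex, as they contribute to neither sum. The equation $\sum a_i\partial\sigma_i=0$ is a homogeneous system in the $a_i$ with integer coefficients, so its positive solutions are limits of positive rational ones. Clearing denominators and repeating triangles, we may assume that every $a_i$ is 1.

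Each directed side $(x,y)$ now occurs among the $\sigma_i$ as often as $(y,x)$. Take one oriented unit equilateral triangle for each $\sigma_i$, pair each side $(x,y)$ with a side $(y,x)$, and glue paired sides isometrically, matching $x$ with $x$ and $y$ with $y$. The corners at each vertex of the quotient are glued in a single cycle, so the quotient is a closed oriented surface $\Sigma$, flat away from finitely many cone points. Rescaling the angle gives a bi-Lipschitz chart at each cone point and makes $\Sigma$ smooth. The affine maps $\sigma_i$ combine into a Lipschitz map $f:\Sigma\lra U$, and $\sum A(\sigma_i)=\int_{\pi\circ f}F$. This is nonnegative by Lemma~\ref{embed_lmm} and the hypothesis on $F$.
\end{proof}

\begin{lmm}\label{HB_lmm}
There is a linear function $b:E\lra\R$ such that
\begin{equation}\label{b_eqn}
b(\partial\sigma)\leq A(\sigma)\qquad\textnormal{for every triangle }\sigma.
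\end{equation}
\end{lmm}

\begin{proof}
Every element $c$ of the span of the boundaries $\partial\sigma$ is a finite nonnegative combination of them. Put
$$p(c):=\inf\Big\{\sum a_iA(\sigma_i)\,:\,a_i\geq0,\ \sum a_i\partial\sigma_i=c\Big\}.$$
If $\sum a'_j\partial\sigma'_j$ is one such expression for $-c$, then $p(c)\geq-\sum a'_jA(\sigma'_j)$ by Lemma~\ref{cycle_lmm}. So $p$ is real-valued. It is also subadditive and positively homogeneous. By the Hahn-Banach Theorem \cite[Theorem~3.2]{Ru}, every such function on a real vector space is bounded below by a linear function. Any linear extension of the latter to $E$ satisfies (\ref{b_eqn}).
\end{proof}

We write $b(x,y)$ for $b([x,y])$. Applying (\ref{b_eqn}) to both orientations of a triangle gives
\begin{equation}\label{thin_eqn}
|b(\partial\sigma)|\leq M|\sigma|.
\end{equation}
In particular, $b$ is \textit{additive along lines}: $b(x,z)=b(x,y)+b(y,z)$ whenever $x,y,z$ lie on a segment in $U$. The next two lemmas extract all the regularity we need from (\ref{thin_eqn}).

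\begin{lmm}\label{continuity_lmm}
The function $b$ in Lemma~\ref{HB_lmm} can be chosen so that $b(x,y)$ is continuous on the set of pairs $(x,y)$ joined by a segment in $U$.
\end{lmm}

\begin{proof}
Take a locally finite partition of unity $\{\phi_i\}$ on $U$ such that $\supp(\phi_i)$ lies in an open ball $B_i\subset U$, with center $p_i$. Put
$$u(x):=\sum_i\phi_i(x)\,b(p_i,x)\qquad\textnormal{and}\qquad b'(x,y):=b(x,y)+u(x)-u(y).$$
Then $b'(\partial\sigma)=b(\partial\sigma)$, so $b'$ satisfies (\ref{b_eqn}). Fix $x\in U$. For $x'$ near $x$,
$$b'(x,x')=\sum_i\phi_i(x')\,b\big(\partial(p_i,x,x')\big)+\sum_i\big(\phi_i(x)-\phi_i(x')\big)\,b(p_i,x),$$
where both sums run over the finitely many $i$ with $x\in\supp(\phi_i)$. By (\ref{thin_eqn}), $b'(x,x')\to0$ as $x'\to x$. Now suppose the segment from $x$ to $y$ lies in $U$. For $(x',y')$ near $(x,y)$,
$$b'(x',y')-b'(x,y)=b\big(\partial(x,x',y')\big)+b\big(\partial(x,y',y)\big)-b'(x,x')+b'(y,y').$$
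As $(x',y')\to(x,y)$, the areas of both triangles tend to zero, and hence so do all four terms.
\end{proof}

Fix such a $b$. Let $\rho\geq0$ be a smooth function on $\R^N$ with integral 1, supported in the ball of radius $r<R$ about the origin. For $x,y$ joined by a segment in $V$, define
$$b_\rho(x,y):=\int_{\R^N}b(x+e,y+e)\,\rho(e)\,\d e.$$
Being an average of translates of $b$, the function $b_\rho$ satisfies (\ref{thin_eqn}) for triangles in $V$ and is additive along lines.

\begin{lmm}\label{form_lmm}
There is a smooth 1-form $\beta$ on $V$ whose integral over each segment in $V$, from $x$ to $y$, is $b_\rho(x,y)$.
\end{lmm}

\begin{proof}
Fix $x_0\in V$ and a vector $v\neq0$. The open ball $B$ of radius $R$ about $x_0$ lies in $U$. For $x\in B$, let $\bar x\in B$ be the orthogonal projection of $x$ to the hyperplane $x_0+v^\perp$, and put $q(x):=b(\bar x,x)$. The function $q$ is continuous, and $b(x,x+tv)=q(x+tv)-q(x)$ in $B$ by additivity along lines. Therefore, for $(x,t)$ near $(x_0,0)$,
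$$b_\rho(x,x+tv)=q_\rho(x+tv)-q_\rho(x),\qquad\textnormal{where}\quad q_\rho(x):=\int q(x+e)\,\rho(e)\,\d e.$$
The mollification $q_\rho$ is smooth near $x_0$. It follows that, for every $v\in\R^N$, the limit
$$\beta_x(v):=\lim_{t\to0}\frac{b_\rho(x,x+tv)}{t}$$
exists and is a smooth function of $x\in V$. By its definition, $\beta_x(\lambda v)=\lambda\beta_x(v)$ for all $\lambda\in\R$. Additivity along lines gives $\frac{\d}{\d t}b_\rho(x,x+tv)=\beta_{x+tv}(v)$, so
\begin{equation}\label{line_eqn}
b_\rho(x,x+tv)=\int_0^t\beta_{x+sv}(v)\,\d s
\end{equation}
for every segment in $V$. It remains to check that $\beta_x$ is additive. For $\sigma=(x,x+tv,x+tv+tw)$, (\ref{line_eqn}) gives
$$b_\rho(\partial\sigma)=t\big(\beta_x(v)+\beta_x(w)-\beta_x(v+w)\big)+O(t^2)$$
as $t\to0$. The left-hand side is $O(t^2)$ by (\ref{thin_eqn}), so $\beta_x(v+w)=\beta_x(v)+\beta_x(w)$.
\end{proof}

\begin{proof}[{\bf{\emph{Proof of Proposition \ref{key_prp}}}}]
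Since $L$ is uniformly continuous on compact sets, we can choose $r$ so small that
$$L(x+e,\xi)\leq F(\xi)+\delta$$
whenever $\xi\in\Gr$ is a plane at $x\in X$ and $|e|\leq r$. Let $\beta$ be as in Lemma~\ref{form_lmm}. Given such a plane $\xi=v\wedge w$, put $\sigma_t:=(x,x+tv,x+tw)$ for small $t>0$. By Stokes' Theorem and (\ref{b_eqn}),
$$\int_{\sigma_t}\d\beta=b_\rho(\partial\sigma_t)\leq\int A(\sigma_t+e)\,\rho(e)\,\d e.$$
Dividing by $t^2/2$ and letting $t\to0$, we obtain
$$\d\beta(\xi)\leq\int L(x+e,\xi)\,\rho(e)\,\d e\leq F(\xi)+\delta.$$
The restriction of $\beta$ to $X$ is the required form.
\end{proof}

\section{Approximation of Complex Cycles}\label{cycles_sec}

In this section, which is not needed for Theorem~\ref{main_thm}, we recover the approximation theorem from which that result is derived in \cite{Cat}. A \textit{complex cycle} \cite{Sul} is a continuous linear functional on 2-forms which vanishes on exact forms and is positive on every form that is positive on complex lines.

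\begin{crl}[{\cite[Theorem 2]{Cat}}]
Let $T$ be a complex cycle on a closed almost complex manifold $(X,J)$ with $\dim X\geq4$. There are numbers $c_i>0$ and coarsely $\varepsilon_i$-holomorphic curves $S_i$, with $\varepsilon_i\to0$, such that $c_i\int_{S_i}\alpha\to T(\alpha)$ for every 2-form $\alpha$.
\end{crl}

\begin{proof}
The 2-form $g(J\cdot,\cdot)-g(\cdot,J\cdot)$ is positive on complex lines. As in (\ref{positive_eqn}), a multiple $\alpha_1$ of it satisfies $1\leq\alpha_1+KD$ for some $K>0$. The positivity of $T$ implies that $T(\alpha_1)>0$ and that $|T(\alpha)|\leq T(\alpha_1)\max|\alpha|$ for every $\alpha$. Extend $\alpha_1$ to a $C^0$-dense sequence $\alpha_1,\alpha_2,\dots$ of 2-forms.

Fix $i$ and put $G:=(D,\alpha_1,\dots,\alpha_i)$. Let $P\subset\R^{i+1}$ be the closure of the set of vectors $c\int_SG$, where $c>0$ and $S$ is a surface in $X$. Lemma~\ref{embed_lmm}, applied to abstract disjoint unions of copies of surfaces, shows that $P$ is a convex cone. We claim that it contains the point $\tau:=(0,T(\alpha_1),\dots,T(\alpha_i))$. If not, a separating linear function yields $a\in\R$ and a 2-form $\alpha$ such that $T(\alpha)<0$ and $F:=aD+\alpha$ has nonnegative integral over every surface. With $\beta$ as in Proposition~\ref{key_prp}, the form $\alpha-\d\beta+2\delta\alpha_1$ is positive on complex lines. So $T(\alpha)+2\delta T(\alpha_1)>0$ for every $\delta>0$, a contradiction.

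Choose $c_i\int_{S_i}G$ within $1/i$ of $\tau$. Then $c_i\int_{S_i}D\to0$, and $c_i\int_{S_i}\alpha_j\to T(\alpha_j)$ for every $j$. Since $1-KD\leq\alpha_1\leq\max\alpha_1$, the numbers $c_i\,\area(S_i)$ are bounded above and bounded away from zero. The upper bound extends the convergence from the $\alpha_j$ to all 2-forms. The lower bound shows that the average of $D$ over $S_i$ tends to zero.
\end{proof}

\end{document}
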